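# Condensation and Metastability in Multi-Species Zero-Range Processes without Product Stationary States

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study multi-species zero-range processes on a finite set whose rates need not satisfy the compatibility relations, so that the stationary state is unknown. Under an explicit attraction condition, we prove condensation, obtain sharp asymptotics for the dominant jump rates of the condensate, and show that its location converges to a Markov chain. With $N$ particles, a dominant jump from $x$ to $y$ has rate of order $N^{-1-\alpha_{xy}}$. The exponent $\alpha_{xy}$ is explicit and depends on the densities and on the capacities between $x$ and $y$. The single time scale of the product-form model is therefore unstable: on a cycle, an arbitrarily small bias between two species can restrict the condensate to nearest-neighbor jumps, or to jumps to the farthest sites. The proof combines a quantitative entropy estimate with superharmonic test functions and an iteration over scales.

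## 1. Introduction and Main Results

The condensing zero-range process is a basic model of metastability. Almost all of its $N$ particles gather on one site, and this condensate occasionally relocates. For one species with attraction parameter $\alpha>1$, the location converges to a Markov chain on the time scale $N^{1+\alpha}$. This was proved by Beltrán and Landim [BL12] for reversible dynamics, by Landim [Lan14] for the totally asymmetric cycle, and by Seo [Seo19] in general. The symmetric case with $\alpha=1$ is treated in [LMS23, LMS25]. Kim and Lee [KL26] recently obtained the time scale $N^{1+\alpha}$ for a model with two species.

All these proofs start from an explicit product stationary state. With one species such a state always exists. With several species it requires an infinite family of identities between the rates [GS03], and a generic perturbation destroys them. Evans and Hanney [EH05] raised the question of how condensation arises without factorization. Godrèche [God06] studied a two-species example by non-rigorous methods. For another non-factorized model, Hirschberg, Mukamel and Schütz [HMS09] found a renormalized attraction parameter in a mean-field approximation. Metastability with an unknown stationary state has been proved for the inclusion process [KS21], where a small parameter confines each transition to two sites. We know of no such result for zero-range processes, in which all sites remain active during a transition.

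This article proves condensation and metastability for a class of rates defined only by their asymptotic behavior. It also shows that the answer differs from the product case. The geometry, which there affects only a prefactor, here determines the exponent of the time scale.

*Notation.* The constants $c,C>0$ and those implied by $O(\cdot)$ and $\asymp$ depend on the model, but not on $N$ or on the scale $n$ introduced later. For $q\in\mathbb R^k$, let $|q|=\sum_i|q_i|$. We write $H_{\mathcal U}$ for the hitting time of $\mathcal U$.

### 1.1. Multi-Species Zero-Range Process

Let $S$ be a set of $\kappa\ge2$ sites. For each species $i\in\{1,\dots,k\}$, let $r_i$ be the jump rates of an irreducible random walk on $S$ with generator $L_i$. We assume that the uniform measure is invariant for each walk. Reversibility is not assumed.

Fix a probability vector $\rho$ with positive entries, and integers $N_i=\rho_iN+O(1)$ with sum $N$. Let $\Omega_N$ be the set of $\eta=(\eta(z))_{z\in S}\in(\mathbb N_0^k)^S$ with $N_i$ particles of species $i$. Write
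$$X_z=|\eta(z)|,\qquad u_z=\eta(z)/X_z$$
for the mass and the composition at $z$. Let $X^{(1)}\ge\dots\ge X^{(\kappa)}$ be the ordered masses. The process $\eta(t)$ has generator
$$\mathcal LF(\eta)=\sum_i\sum_{z,z'\in S}g_i(\eta(z))\,r_i(z,z')\,[F(\eta-\delta^i_z+\delta^i_{z'})-F(\eta)],$$
where $\delta_z^i$ is one particle of species $i$ at $z$, and $g_i(q)>0$ if and only if $q_i>0$. Its unique stationary state is denoted by $\nu_N$.

A *selection rule* is a map $\varphi$ on $\mathbb R_+^k\setminus\{0\}$ of the form
$$\varphi_i(q)=\Phi_i(v_i(q)),\qquad v_i(q)=\frac{w_iq_i}{w\cdot q},\qquad \sum_i\varphi_i\equiv1,$$
where $w_i>0$ and each $\Phi_i$ is an increasing bi-Lipschitz bijection of $[0,1]$. For two species, $\varphi_1$ may thus be any such function of $q_1/|q|$. For any number of species, one may take $\varphi=v$ with arbitrary weights.

We assume that, for some selection rule $\varphi$ and some Lipschitz function $B$,
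$$g_i(q)=\varphi_i(q)+O(|q|^{-1}),\qquad \sum_ig_i(q)=1+\frac{B(q/|q|)}{|q|}+O(|q|^{-2}).\tag{1.1}$$
Set
$$p=\varphi(\rho),\qquad b=B(\rho).$$
Thus a condensate has composition $\rho$, while the particles it emits have composition $p$.

**Example 1.1.** Let $g(1)=1$ and $g(j)=(j/(j-1))^\alpha$ for $j\ge2$. The rates
$$g_i(q)=\frac{w_iq_i}{w_1q_1+w_2q_2}\,g(|q|),\qquad i=1,2,$$
satisfy (1.1) with $b=\alpha$. For $w_1=w_2$ they are the rates of [KL26]. The compatibility relations of [GS03] require the ratio
$$\frac{g_1(q_1,q_2-1)\,g_2(q)}{g_2(q_1-1,q_2)\,g_1(q)}=\frac{w\cdot q-w_1}{w\cdot q-w_2}$$
to equal $1$, so they fail whenever $w_1\ne w_2$.

### 1.2. Condensing Regime

For $F\subset S$, let $\mathbb R_0^F$ be the space of functions on $S$ that are supported in $F$ and have sum zero. For $t\in\mathbb R_0^S$, let $G_it$ solve $-L_iG_it=t$. It is unique up to an additive constant. Define bilinear forms on $\mathbb R_0^S$ by
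$$M(s,t)=\sum_i\rho_i\langle s,G_it\rangle,\qquad Q(s,t)=\sum_ip_i\langle s,G_it\rangle,$$
where $\langle\cdot,\cdot\rangle$ is the Euclidean product. They need not be symmetric. They are positive definite, because
$$\langle t,G_it\rangle=\tfrac12\sum_{z,z'}r_i(z,z')\,[G_it(z')-G_it(z)]^2.\tag{1.2}$$
Our standing assumption is
$$\alpha_0:=b\,\min_{t\ne0}\frac{M(t,t)}{Q(t,t)}>1.\tag{1.3}$$
It holds for every choice of walks if $b\rho_i>p_i$ for all $i$. For the rates of [KL26], it is exactly the supercritical condition $\alpha>1$.

Let $\xi^x$ be the configuration with all particles at $x$, and let $\Xi=\{\xi^x:x\in S\}$. Fix $\ell_N\to\infty$ with $\ell_N\le\sqrt N$, and put
$$\mathcal E_N^x=\{X_x\ge N-\ell_N\},\qquad \mathcal E_N=\bigcup_x\mathcal E_N^x,\qquad\Delta_N=\Omega_N\setminus\mathcal E_N.$$

**Theorem 1.2 (Condensation).** *We have $\nu_N(\Delta_N)\to0$ and $\max_\eta\mathbb E_\eta[H_\Xi]\le CN^2\log N$.*

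### 1.3. Main Result: Metastable Condensate Movements

#### Exponents

For $x\ne y$, let $\mathfrak h_i(z)$ be the probability that walk $i$, started at $z$, hits $y$ before $x$. The capacity $c_i(x,y)=c_i(y,x)$ is determined by $-L_i\mathfrak h_i=c_i(x,y)(\mathbf 1_y-\mathbf 1_x)$. Define
$$\alpha_{xy}=b\,\frac{\sum_i\rho_i/c_i(x,y)}{\sum_ip_i/c_i(x,y)},\qquad\alpha_x=\min_{y\ne x}\alpha_{xy},\qquad\alpha_\star=\min_x\alpha_x.\tag{1.4}$$
Taking $t=\mathbf 1_y-\mathbf 1_x$ in (1.3) shows that $\alpha_{xy}\ge\alpha_0$.

#### Jump Rates

Let $H^+$ be the first visit to $\Xi$ after the first jump. We call the path from $\xi^x$ up to $H^+$ a *cycle*. The mean jump rate of the condensate is
$$\mathfrak r_N(x,y)=\frac{\mathbb P_{\xi^x}[\eta(H^+)=\xi^y]}{\mathbb E_{\xi^x}[H^+]}.$$

The *open system at $x$* is the process on $S\setminus\{x\}$ obtained by replacing $g_i(\eta(x))$ with $p_i$ and deleting particles that enter $x$. It does not depend on $N$. Start it empty, and let $\mathfrak m_x$ be its mean return time to the empty state. Let $\mathfrak p_n(x,y)$ be the probability that its population exceeds $n$ before that return, with the largest pile at $y$ when this first happens. Finally, let $\mathcal I_\alpha=\int_0^1s^\alpha(1-s)^\alpha\,ds$.

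**Theorem 1.3 (Sharp rates).** *We have $\mathfrak m_x<\infty$ for all $x$, and there is $\omega>0$ with the following properties.*

1. *If $\alpha_{xy}\le\alpha_x+\omega$, then $\mathfrak K(x,y)=\lim_nn^{1+\alpha_{xy}}\mathfrak p_n(x,y)$ exists in $(0,\infty)$, and*
$$\lim_{N\to\infty}N^{1+\alpha_{xy}}\,\mathfrak r_N(x,y)=\mathfrak r(x,y):=\frac{\mathfrak K(x,y)}{(1+\alpha_{xy})\,\mathcal I_{\alpha_{xy}}\,\mathfrak m_x}.$$
2. *Otherwise, $\mathfrak r_N(x,y)=O(N^{-1-\alpha_x-\omega})$.*

*For fixed walks and fixed $\rho$, the number $\omega$ can be chosen locally uniformly in $(p,b)$.*

#### Order Process and Limiting Markov Chain

As in [BL10], the *order process* is obtained by deleting the time spent in $\Delta_N$ and recording the index of the current valley $\mathcal E_N^x$. Let $\mathbb X$ be the Markov chain on $S$ with rates $\mathfrak r(x,y)\mathbf 1\{\alpha_{xy}=\alpha_\star\}$.

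**Theorem 1.4 (Metastability).** *Fix $x\in S$. The following statements hold uniformly over initial configurations in $\mathcal E_N^x$.*

1. *(Local metastability) With probability tending to one, the process visits $\xi^x$ before $N-X_x$ exceeds $N^{3/4}$.*
2. *(Exit law) The time $N^{-1-\alpha_x}H_{\mathcal E_N\setminus\mathcal E_N^x}$ and the index of the valley entered converge jointly in law. The limit is the time and target of the first jump from $x$ of a chain with rates $\mathfrak r(x,y)\mathbf 1\{\alpha_{xy}=\alpha_x\}$.*
3. *(Dynamical transitions) The order process, accelerated by $N^{1+\alpha_\star}$, converges in the Skorokhod topology to $\mathbb X$ started at $x$.*
4. *(Negligibility) For every $T>0$, the expected time spent in $\Delta_N$ before $TN^{1+\alpha_\star}$ is $o(N^{1+\alpha_\star})$.*

When the bias is weak, every jump rate is determined.

**Corollary 1.5.** *Fix the walks, $\rho$ and $b>1$. If $|p-\rho|$ is small enough, then Theorem 1.3-(1) applies to all pairs $x\ne y$, and each $\nu_N(\mathcal E_N^x)$ converges to a positive limit.*

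**Remark 1.6 (Instability of the product-form picture).** Let $S=\mathbb Z/\kappa\mathbb Z$ with $\kappa\ge5$ odd, $r_1(z,z\pm1)=1$ and $r_2(z,z+1)=1$. Take the rates of Example 1.1 with $\alpha>1$ and $w_1/w_2$ close to $1$. For sites at distance $d$,
$$\alpha_{xy}=\alpha\,\frac{\rho_1d(\kappa-d)+\rho_2\kappa}{p_1d(\kappa-d)+p_2\kappa}.$$
If $w_1=w_2$, then $\mathbb X$ jumps between all pairs of sites, as in [KL26]. If $w_1<w_2$, it jumps only to the two nearest sites. If $w_1>w_2$, it jumps only to the two farthest sites.

**Remark 1.7 (Condensation with weak attraction).** If $k=2$ and $r_1=sr_2$, then $\alpha_0=b(\rho_1+s\rho_2)/(p_1+sp_2)$. Hence, for any $b>0$, condensation occurs when $p_1$ and $s$ are small enough. In the product-form model it requires $b\ge1$.

**Remark 1.8 (Scope).** For its product-form rates, [KL26] gives $\mathfrak r$ in closed form and allows non-uniform invariant measures with common maximizers. We do not treat non-uniform measures, the regime $\alpha_0\le1$, or rates whose limiting total depends on the composition.

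### 1.4. Proof Ideas

Suppose that the condensate is at $x$ and a second pile grows at $y$. The observable $W=\sum_i\langle\eta_i,\mathfrak h_i\rangle/c_i(x,y)$ has drift close to $-b/X_y$. Its quadratic variation grows at rate about $2\sum_ip_i/c_i(x,y)$. If the pile has composition $\rho$, then $W\approx X_y\sum_i\rho_i/c_i(x,y)$. So $W$ behaves like a Bessel process, which reaches level $n$ with probability of order $n^{-1-\alpha_{xy}}$. Linear observables built from equilibrium potentials also appear in [BL12, Seo19, KL26].

The proof makes this picture rigorous in three steps.

*Composition.* Section 2 shows that large piles have composition close to $\rho$, with a polynomial error. We use an entropy of the type introduced by Bramson [Bra96] for fluid models of queueing networks. Nearly empty sites produce errors of order one in its drift, and we remove them by an induction over time windows.

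*Absorption.* Section 3 shows that a pile which has become small stays small on the diffusive time scale. For one species, absorption of the limiting diffusion was established with superharmonic functions in [BJL17, BCL26]. We follow that idea, but need a polynomial error for the particle system. We also have to allow the drift and the covariance to come from different forms, $M$ and $Q$.

*Iteration.* Section 4 computes the probability that the mass outside $x$ grows from about $n^{1-\varepsilon}$ to $n$. It also shows that growth through two piles at once is polynomially less likely. The errors are summable over scales, and Section 5 deduces the theorems.

## 2. Entropy Analysis

Fix $x\in S$ and a constant $0<\lambda\le\min_i\rho_i/4$, which will be decreased once in Lemma 4.1. A real number $n$ is an *admissible scale* if $n\le\lambda N$ or $n=N$. All scales are assumed larger than a constant independent of $N$.

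Define
$$\Psi(q)=\sum_iw_iq_i\log\frac{v_i(q)}{v_i(\rho)},\qquad\mathcal H(\eta)=\sum_z\Psi(\eta(z)),$$
with $\Psi(0)=0$. The function $\Psi$ is $w\cdot q$ times a relative entropy. It is convex, and
$$\Psi(q)\asymp|q|\,\Big|\frac q{|q|}-\rho\Big|^2,\qquad\partial_i\Psi(q)=w_i\log\frac{v_i(q)}{v_i(\rho)},\qquad|\nabla^2\Psi(q)|\le\frac C{\min_iq_i}.\tag{2.1}$$
Moreover,
$$|\Psi(q)-\Psi(q')|\le C(1+|q-q'|)\log n\tag{2.2}$$
if $|q|,|q'|\le Cn$, or if all $v_i(q)$ and $v_i(q')$ are at least $c$. In particular, the jumps of $\mathcal H$ are $O(\log n)$ while $N-X_x\le n$.

**Proposition 2.1.** *Let $\delta=1/(24\kappa)$, and let $n$ be admissible. Start from $\eta$ with $N-X_x\le n$, and let $\zeta'$ be the first time that $N-X_x>n$. With probability at least $1-C/n$,*
$$\mathcal H(\eta(t))\le C\exp(-ct/n)\,\mathcal H(\eta)+Cn^{1-2\delta}\qquad\text{for all }t\le n^3\wedge\zeta'.$$

### 2.1. Projected Entropies

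Let $K=\lfloor n^{1/(4\kappa+2)}\rfloor$ and $\tau_j=K^{2(\kappa+1-j)}$ for $1\le j\le\kappa$. Note that $K\tau_1\le\sqrt n$. Let $C_0$ be a large multiple of an upper bound on the total jump rate.

Consider $A\subset S$ with $|A|=j\ge1$. Let $\mathfrak h_i^A(z,y)$ be the probability that walk $i$, started at $z$, first meets $A$ at $y$. Put
$$\eta_i^A(y)=K+\sum_z\eta_i(z)\mathfrak h_i^A(z,y),\qquad\mathcal H_A=\sum_{y\in A}\Psi(\eta^A(y)),\qquad\mathcal D_A=\max_{y,y'\in A}|u_y-u_{y'}|^2.$$
Call $\eta$ *$A$-thin* if $N-X_x\le n+1$ and $X_z\le(C_0+2)\tau_j$ for all $z\notin A$. In that case $\eta^A(y)=\eta(y)+O(\tau_j)$ and $|\nabla\Psi(\eta^A(y))|\le C\log n$.

**Lemma 2.2.** *If $\eta$ is $A$-thin and $\min_AX\ge K\tau_j/2$, then $\mathcal L\mathcal H_A\le-c\mathcal D_A+CK^{-1}\log n$.*

*Proof.* The function $L_i\mathfrak h_i^A(\cdot,y)$ vanishes outside $A$. On $A$, these functions form the generator matrix of the trace of walk $i$. The trace rates $r_i^A$ are irreducible and preserve the uniform measure on $A$.

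Write $v_i^y=v_i(\eta^A(y))$. By (1.1), $g_i(\eta(y))=\Phi_i(v_i^y)+O(1/K)$ for $y\in A$. Taylor's formula and (2.1) give
$$\mathcal L\mathcal H_A=\sum_iw_i\sum_{y,y'\in A}r_i^A(y,y')\,\Phi_i(v_i^y)\log\frac{v_i^{y'}}{v_i^y}+O(K^{-1}\log n).$$
Let $\Theta_i(v)=\int_1^v\Phi_i(s)\,ds/s$. For $v,v'\in(0,1]$,
$$\Theta_i(v')-\Theta_i(v)-\Phi_i(v)\log\frac{v'}v=\int_v^{v'}\frac{\Phi_i(s)-\Phi_i(v)}s\,ds\ge c(v'-v)^2.$$
The $\Theta_i$ terms cancel when summed against $r_i^A$, by invariance of the uniform measure. The claim follows from irreducibility, since $v^y=v(u_y)+O(1/K)$ and $v$ is bi-Lipschitz on the simplex. ∎

### 2.2. Induction over Time Windows

For each $A$, integrate the indicator that $\eta(t-)$ is $A$-thin against the Dynkin martingale of $\mathcal H_A$. The resulting martingale has bounded jump rate and jumps of size $O(\log n)$. Let $\mathcal G$ be the event that, within $[0,n^3]$,

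- every interval of length $s\ge K$ contains at most $C_0s$ jumps;
- for every $A$, this martingale oscillates by at most $\tau_{|A|}K^{-1/2}\log n$ on every interval of length $\tau_{|A|}$.

Since $\tau_j\ge K^2$, Bernstein's inequality and a union bound over integer starting times give $\mathbb P[\mathcal G^c]\le Cn^3\exp(-cK)\le C/n$. The rest of the argument is deterministic. We write $\mathcal H(t)$ for $\mathcal H(\eta(t))$.

**Lemma 2.3.** *Assume $\mathcal G$. Let $|A|=j$, let $I=[s,s+\tau_j]\subset[0,n^3\wedge\zeta']$, and suppose that $\min_AX(s)\ge K\tau_j$. Then*
$$\mathcal H(s+\tau_j)-\mathcal H(s)\le-c\int_I\mathcal D_A\,dt+C\tau_jK^{-1/2}\log n.\tag{2.3}$$

*Proof.* We use downward induction on $j$. Throughout $I$, we have $\min_AX\ge K\tau_j/2$. Call $t\in I$ *quiet* if $X_z(t)\le\tau_j/K$ for all $z\notin A$.

Suppose that quiet times exist, and let $t_1,t_2$ be their infimum and supremum. The configuration is $A$-thin on $[t_1,t_2]$. At both endpoints, (2.2) gives $|\mathcal H-\mathcal H_A|\le C\tau_jK^{-1}\log n$. Lemma 2.2 and the definition of $\mathcal G$ yield
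$$\mathcal H(t_2)-\mathcal H(t_1)\le-c\int_{t_1}^{t_2}\mathcal D_A\,dt+C\tau_jK^{-1/2}\log n.$$
If $j=\kappa$, all times are quiet, and the proof is complete.

If $j<\kappa$, the part of $I$ not yet treated consists of at most two intervals. Cut each into consecutive windows of length $\tau_{j+1}$ and one shorter remainder. A remainder changes $\mathcal H$ by $O(\tau_{j+1}\log n)$ and contributes $O(\tau_{j+1})$ to the integral.

At the start of each window, some $z\notin A$ has $X_z>\tau_j/K=K\tau_{j+1}$. The induction hypothesis therefore applies to $A\cup\{z\}$. Since $\mathcal D_{A\cup\{z\}}\ge\mathcal D_A$, summing over the windows gives (2.3). ∎

*Proof of Proposition 2.1.* Consider a window $[s,s+\tau_1]$, and let $A=\{z:X_z(s)\ge2K\tau_1\}$. During the window, sites of $A$ have mass at least $K\tau_1$, and the other sites have mass at most $3\sqrt n$.

At any time in the window, a site $o$ of largest mass belongs to $A$, and all other sites have mass $O(n)$. Conservation of the species gives
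$$N(u_o-\rho)=\sum_zX_z(u_o-u_z)+O(1)=O\big(n\sqrt{\mathcal D_A}+\sqrt n\big).$$
By (2.1),
$$\mathcal H\le CN|u_o-\rho|^2+C\sum_zX_z|u_z-u_o|^2\le C(n\mathcal D_A+\sqrt n).$$
Also, $\mathcal H$ oscillates by $O(\tau_1\log n)$ in the window. Applying Lemma 2.3 to its subwindows of length $\tau_{|A|}$, we obtain
$$\mathcal H(s+\tau_1)\le(1-c\tau_1/n)\,\mathcal H(s)+C\tau_1K^{-1/2}\log n.$$
Iterate this bound, and use $K^{-1/2}\log n\le Cn^{-2\delta}$. ∎

## 3. Test Functions and Absorption

Define
$$\Lambda_n=\Lambda_n^x=\{N-X_x\le n,\ \mathcal H<n^{1-\delta}\},$$
and let $\zeta_n$ be the exit time from $\Lambda_n$. Note that $\xi^x\in\Lambda_n$, and that a jump out of $\Lambda_n$ lands in $\Lambda_{2n}$.

In this section $n$ is admissible and $a_0=\delta/16$. In $\Lambda_n$ and one jump away from it,
$$|\eta(z)-X_z\rho|\le Cn^{1-8a_0}\ \text{ for all }z,\qquad|u_z-\rho|\le Cn^{-7a_0}\ \text{ if }X_z\ge n^{1-a_0}.\tag{3.1}$$
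Both bounds follow from (2.1), except that the first bound at $z=x$ uses conservation of the species.

### 3.1. Diffusion Approximation

Fix $F\subset S$ and $t_1,\dots,t_d\in\mathbb R_0^F$. Fix the additive constants in $G_it_j$, and put
$$Y_j(\eta)=\frac1n\sum_i\langle\eta_i,G_it_j\rangle.\tag{3.2}$$
For a smooth function $f$, let
$$\mathcal Af=\sum_{j,l}Q(t_j,t_l)\,\partial_j\partial_lf(Y)-b\sum_j\sum_{z\in F}t_j(z)\frac n{X_z}\,\partial_jf(Y).\tag{3.3}$$
The next lemma is an instance of the perturbed test function method [PSV77].

**Lemma 3.1.** *There are linear functions $Z_{jl}(\eta)$ such that*
$$f^\sharp=f(Y)+n^{-2}\sum_{j,l}Z_{jl}\,\partial_j\partial_lf(Y)$$
*has the following property. Let $\eta\in\Lambda_n$ satisfy $\min_FX\ge n^{1-a_0}$. Suppose that the derivatives of $f$ of orders one to four are $O(n^{a_0})$ within distance $n^{-1/2}$ of $Y(\eta)$. Then $f^\sharp=f(Y)+O(n^{-1/2})$ at $\eta$ and its neighbors, and*
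$$n^2\mathcal Lf^\sharp(\eta)=\mathcal Af+O(n^{-5a_0}).$$

*Proof.* By (1.1), (3.1) and $\sum_zt_j(z)=0$,
$$n^2\mathcal LY_j=-n\sum_zt_j(z)\sum_ig_i(\eta(z))=-b\sum_{z\in F}t_j(z)\frac n{X_z}+O(n^{-6a_0}).$$
Put
$$d_i^{jl}(z)=\tfrac12\sum_{z'}r_i(z,z')\,[G_it_j(z')-G_it_j(z)]\,[G_it_l(z')-G_it_l(z)].$$
By Taylor's formula, $n^2\mathcal Lf(Y)$ equals the drift term of (3.3) plus
$$\sum_{j,l}\partial_j\partial_lf(Y)\sum_{i,z}g_i(\eta(z))\,d_i^{jl}(z)+O(n^{-5a_0}).$$
Choose $o\in F$ and let $\bar d_i^{jl}=\sum_zd_i^{jl}(z)$. Solve $-L_i\psi_i^{jl}=d_i^{jl}-\bar d_i^{jl}\mathbf 1_o$ with $\psi_i^{jl}(x)=0$, and set $Z_{jl}=\sum_i\langle\eta_i,\psi_i^{jl}\rangle$. Then $Z_{jl}=O(n)$, and
$$\mathcal LZ_{jl}+\sum_{i,z}g_i(\eta(z))d_i^{jl}(z)=\sum_ig_i(\eta(o))\,\bar d_i^{jl}=\frac{Q(t_j,t_l)+Q(t_l,t_j)}2+O(n^{-7a_0}),$$
where the last step uses the polarization of (1.2).

The remaining terms in $\mathcal L(Z_{jl}\,\partial_j\partial_lf(Y))$ are $Z_{jl}\mathcal L(\partial_j\partial_lf(Y))=O(n^{2a_0-1})$ and the products of increments, which are $O(n^{a_0-1})$. ∎

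Now let $|F|\ge2$, with $x\in F$ if $n\le\lambda N$. For $z\in F$, let $t_z\in\mathbb R_0^F$ be the unique solution of
$$M(s,t_z)=s(z)\qquad\text{for all }s\in\mathbb R_0^F.$$
Then $t_z\ne0$, and $\sum_i\rho_iG_it_z-\mathbf 1_z$ is constant on $F$. We choose the additive constants so that it vanishes there. By (3.1), the associated coordinates satisfy
$$Y_z=X_z/n+O\Big(n^{-8a_0}+\max_{z'\notin F}X_{z'}/n\Big).\tag{3.4}$$
Replacing $n/X_z$ by $1/Y_z$ in (3.3) gives the operator
$$\mathcal A_Ff=\sum_{z,z'\in F}\Big[Q(t_z,t_{z'})\,\partial_z\partial_{z'}f-\frac{bM(t_z,t_{z'})}{Y_{z'}}\,\partial_zf\Big].$$
We consider it on the set $\mathcal O=(0,2]^F$ if $n=N$. If $n\le\lambda N$, we change the range of the $x$-coordinate to $[N/2n,2N/n]$. Write $Y_{\min}$ for the smallest coordinate.

### 3.2. A Superharmonic Function

Fix $\gamma$ with $1<\gamma<\alpha_0\wedge2$. We need a superharmonic function that vanishes faster than quadratically at the boundary.

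**Lemma 3.2.** *There is a smooth function $f$ such that, on $\mathcal O$,*
$$\mathcal A_Ff\le0,\qquad cY_{\min}^{2\kappa}\le f\le CY_{\min}^{1+\gamma},\qquad|\nabla^jf|\le Cf/Y_{\min}^j\quad(j\le4).$$

*Proof.* For a monomial $P=\prod_zY_z^{\gamma_z}$, set $t=\sum_z\gamma_zt_z/Y_z$ and $t'=\sum_zt_z/Y_z$. Then
$$\frac{\mathcal A_FP}P=Q(t,t)-bM(t,t')-\sum_z\frac{\gamma_zQ(t_z,t_z)}{Y_z^2}.\tag{3.5}$$
From now on let $P=\prod_zY_z^\gamma$. Since $\gamma<\alpha_0$, (3.5) gives $\mathcal A_FP\le0$.

Let $s_z=Y_z\sum_{z'\ne z}1/Y_{z'}$. Applying (3.5) to each monomial of $s_zP$, we find that, for $s_z\le1$,
$$\frac{\mathcal A_F(s_zP)}{s_zP}=\frac{(\gamma+1)\,[\gamma Q(t_z,t_z)-bM(t_z,t_z)]+O(s_z)}{Y_z^2}.$$
This is negative when $s_z\le3s_0$, for a small constant $s_0<1/4$.

Let $\chi$ be smooth, concave and nondecreasing, with $\chi(s)=s$ on $[0,s_0]$ and $\chi$ constant on $[2s_0,\infty)$. Put $f_0=P\prod_z\chi(s_z)$. Since $s_zs_{z'}\ge1$ for $z\ne z'$, at most one factor $\chi(s_z)$ is locally nonconstant.

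The map $(P,P')\mapsto P\chi(P'/P)$ is concave and nondecreasing in both variables. Composing it with two superharmonic functions gives a superharmonic function. Hence $\mathcal A_Ff_0\le0$.

If $Y_{(1)}\le Y_{(2)}\le\cdots$ are the ordered coordinates, then
$$f_0\asymp Y_{(1)}^{\gamma+1}\,Y_{(2)}^{\gamma-1}\prod_{l\ge3}Y_{(l)}^\gamma.$$
Take $f=(n/N)^{\gamma-1}f_0$ if $|F|=2$, and $f=(n/N)^\gamma f_0$ otherwise. The bounds on $f$ follow. The derivative bounds follow from $|s^j\chi^{(j)}(s)|\le C\chi(s)$. ∎

### 3.3. Absorption

Let $c_0=(\gamma-1)/(16\kappa+16)$ and $\vartheta=c_0^\kappa$.

**Lemma 3.3.** *Let $0<a\le a_0$ and $2\le j\le\kappa$. If $\eta\in\Lambda_n$ and $X^{(j)}\le n^{1-a}$, then*
$$\mathbb P_\eta\big[X^{(j)}(t)\ge n^{1-\vartheta a}\text{ for some }t\le n^{2+\vartheta a}\wedge\zeta_n\big]\le Cn^{-\vartheta a}.$$

*Proof.* We prove the stronger statement with $c_0^{\kappa+1-j}$ in place of $\vartheta$, by downward induction on $j$. It is trivial for $j=\kappa+1$ if we set $X^{(\kappa+1)}=0$.

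Put $s=c_0^{\kappa-j}a$, $s'=c_0s$ and $h=n^{-s/8}$. Let $\sigma$ be the first time that $X^{(j+1)}\ge n^{1-s}$. By the induction hypothesis, $\mathbb P_\eta[\sigma\le n^{2+s'}\wedge\zeta_n]\le Cn^{-s}$.

Fix $F$ as above with $|F|=j$, and take $f$ from Lemma 3.2. Let $\chi_0:\mathbb R\to[0,1]$ be smooth, zero on $(-\infty,1]$ and one on $[2,\infty)$. Define
$$f_h(Y)=f(Y)\prod_{z\in F}\chi_0(Y_z/h),\qquad U_F=f_h^\sharp\,\mathbf 1\{\min_FX\ge hn/2\}.$$
The derivatives of $f_h$ up to order four are $O(h^{-2})$, and its gradient is bounded. Moreover, $\mathcal A_Ff_h\le Ch^{\gamma-1}$, because this quantity can be positive only where $h\le Y_{\min}\le2h$.

Consider a configuration visited before $\sigma\wedge\zeta_n$. If $\min_FX<hn/3$, then $U_F$ vanishes there and at all neighbors. Otherwise, (3.4) gives $Y_z=X_z/n+O(n^{-s})$, so $U_F=f_h^\sharp$ there and at all neighbors. By Lemma 3.1, in both cases,
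$$n^2\mathcal LU_F\le C(h^{\gamma-1}+n^{-s}h^{-2}+n^{-5a_0})\le Ch^{\gamma-1}.$$

Initially $U_F=0$, and $U_F\ge-Cn^{-1/2}$ up to time $\sigma\wedge\zeta_n$. If $X^{(j)}$ reaches $n^{1-s'}$ before $\sigma$ and no later than $\zeta_n$, then at that moment $U_F\ge cn^{-2\kappa s'}$ for the set $F$ of the $j$ largest piles. Dynkin's formula, Markov's inequality and a sum over $F$ bound the probability that this happens by time $n^{2+s'}$ by
$$Cn^{(2\kappa+1)s'}h^{\gamma-1}=Cn^{-s'}.\qquad∎$$

For $0<a\le a_0/4$, we write $a'=(\vartheta/8)^{\kappa-1}a$.

**Proposition 3.4.** *Let $0<a\le a_0/4$, and start from any $\eta\in\Lambda_n$.*

1. *With probability at least $1-Cn^{-a'}$, every site that has mass at most $n^{1-a}$ at some time has mass below $n^{1-a'}$ at all later times up to $n^{2+a'}\wedge\zeta_n$.*
2. *For $0<t\le n^{2+a'}$, we have $\mathbb P_\eta[\zeta_n>t,\ X^{(2)}(t)\ge n^{1-a'}]\le Ct^{-1}n^2\log n$.*

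*Proof.* Let $s_\kappa=a$ and $s_{j-1}=\vartheta s_j/8$, so that $s_1=a'$. Set $\sigma_{\kappa+1}=0$, $\sigma_1=\infty$ and
$$\sigma_j=\inf\{t\ge\sigma_{j+1}:X^{(j)}(t)\le n^{1-s_j}\},\qquad2\le j\le\kappa.$$
Call $[\sigma_{j+1},\sigma_j)$ *phase $j$*.

Apply Lemma 3.3 at each $\sigma_j$. Outside an event of probability $Cn^{-a'}$, the following separation holds up to $n^{2+a'}\wedge\zeta_n$. In phase $j$, the $j$ largest piles exceed $n^{1-s_j}$, and all other piles are below $n^{1-8s_j}$. Call the latter piles *light*.

A pile of mass at most $n^{1-a}$ is light. One jump after being light in phase $j$, a pile has mass at most $n^{1-8s_j}+1\le n^{1-s_l}$ for every $l\le j$. It is therefore still light. This proves (1).

For (2), consider a nonempty phase $j\ge2$, stopped at $n^{2+a'}\wedge\zeta_n$ or when the separation fails. The set $F$ of the $j$ largest piles does not change during it. For $f=\sum_{z\in F}\log Y_z$ and $t'=\sum_zt_z/Y_z$,
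$$\mathcal A_Ff=-bM(t',t')-\sum_zQ(t_z,t_z)Y_z^{-2}\le-c.$$
By (3.4), $\mathcal Af-\mathcal A_Ff=O(n^{-5s_j})$. Lemma 3.1 applies because $4s_j\le a_0$, and gives $n^2\mathcal Lf^\sharp\le-c$.

The oscillation of $f^\sharp$ during the phase is $O(\log n)$, so the stopped phase has mean length $O(n^2\log n)$. In phase $1$, the separation gives $X^{(2)}<n^{1-a'}$. Markov's inequality proves (2), since $n^{-a'}\le n^2/t$. ∎

## 4. Analysis on the Tubes of Typical Trajectories

We keep $x$ fixed and write $\beta=1+\alpha_x>2$ and $\beta_y=1+\alpha_{xy}$. Let $\bar\beta$ be an upper bound on $1+\alpha_{zz'}$ over all pairs. Set
$$a_1=\frac{a_0}4,\quad a_2=a_1',\quad a_3=a_2',\quad a_4=\Big(\frac{a_3}8\Big)',\quad e=\frac{a_4}2,\quad\varepsilon=\frac e{6\bar\beta},\quad T_n=n^{2+e}.$$
Then $12\varepsilon<e<\delta$ and $3e<\beta-2$. Throughout this section,
$$n^{1-2\varepsilon}\le m\le n^{1-\varepsilon},\qquad R=n/m,\qquad\text{so that}\qquad n^{-e/2}\le n^{-3\varepsilon\beta}\le R^{-\beta-1}.\tag{4.1}$$

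Propositions 2.1 and 3.4-(2), with $a=a_1$, give for $n\le\lambda N$
$$\mathbb P_\eta[\zeta_n>T_n,\ \eta(T_n)\notin\Lambda_{n^{1-e}}]\le Cn^{-e/2},\qquad\eta\in\Lambda_n.\tag{4.2}$$
For $n=N$, the same bound holds with $\bigcup_z\Lambda^z_{N^{1-e}}$ in place of $\Lambda_{n^{1-e}}$. Proposition 2.1 also gives, for all admissible $n$,
$$\mathbb P_\eta[\zeta_n\le T_n,\ \mathcal H(\eta(\zeta_n))\ge n^{1-\delta}]\le C/n,\qquad\eta\in\Lambda_{2m}.\tag{4.3}$$

For $y\ne x$, define the section at level $n$ of the tube from $x$ to $y$ by
$$\mathcal T_n^y=\{N-X_x=\lfloor n\rfloor+1,\ \mathcal H<n^{1-\delta},\ X_z<n^{1-a_2}\text{ for all }z\ne x,y\}.$$
These sets are disjoint. Their union is denoted by $\mathcal T_n$.

In this section, $t_y$ denotes the vector of Section 3.1 for $F=\{x,y\}$, namely
$$t_y=\frac{\mathbf 1_y-\mathbf 1_x}{\sum_i\rho_i/c_i(x,y)}.$$
Let $W_y$ be its coordinate (3.2), normalized by $G_it_y(x)=0$. Each $G_it_y$ is a positive multiple of $\mathfrak h_i$. Hence, in $\Lambda_n$,
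$$(1-Cn^{-7a_0})\frac{X_y}n\le W_y\le C\,\frac{N-X_x}n\qquad\text{if }X_y\ge n^{1-a_0}.\tag{4.4}$$
With $D_y=Q(t_y,t_y)$, formula (3.3) becomes
$$\mathcal Af=\sum_{y,z}Q(t_y,t_z)\,\partial_y\partial_zf-\sum_yD_y\alpha_{xy}\Big(\frac n{X_y}-\frac n{X_x}\Big)\partial_yf,\tag{4.5}$$
where the sums run over the variables on which $f$ depends.

### 4.1. Negligible Part

**Lemma 4.1.** *There are $\theta\in(0,1/4]$ and $\lambda>0$, the same for all $x$, such that for $n\le\lambda N$ and $\eta\in\Lambda_{2m}$,*
$$\mathbb P_\eta[\zeta_n\le T_n]\le CR^{-\beta+\theta},\qquad\mathbb P_\eta[\zeta_n\le T_n,\ \eta(\zeta_n)\notin\mathcal T_n]\le CR^{-\beta-4\theta}.$$

*Proof.* Define
$$\mathcal B=\sum_{y,z}Q(t_y,t_z)\,\partial_y\partial_z-(\beta-1)\sum_y\frac{D_y}{W_y}\,\partial_y.$$
Suppose that $f$ is nondecreasing in each of its variables, and that the corresponding piles exceed $n^{1-a_1}$. By (4.4), (4.5) and $\alpha_{xy}\ge\beta-1$,
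$$\mathcal Af\le\mathcal Bf+C(\lambda+n^{-6a_0})|\nabla f|.\tag{4.6}$$

For distinct $y,z\ne x$, direct computation gives $\mathcal BW_y^\beta=0$ and
$$\mathcal B(W_y^{\beta-1}W_z)=-(\beta-1)\,W_y^{\beta-1}W_z\,Q(t,t),\qquad t=\frac{t_y}{W_y}-\frac{t_z}{W_z}.$$
Since $t_y$ and $t_z$ are linearly independent, $Q(t,t)\ge c(W_y^{-2}+W_z^{-2})$. Consequently,
$$V_0=(W_y+W_z)(W_y^{\beta-1}+W_z^{\beta-1})\qquad\text{satisfies}\qquad\mathcal BV_0\le-c(W_y+W_z)^{\beta-2}.$$
We also have $|\nabla V_0|^2/V_0\le C(W_y+W_z)^{\beta-2}$. So, for small $\theta$, the function $V_{yz}=V_0^{1+4\theta/\beta}$ satisfies
$$\mathcal BV_{yz}\le-c(W_y+W_z)^{\beta+4\theta-2}.$$
The function $V_y=W_y^{\beta-\theta}$ satisfies $\mathcal BV_y=-\theta(\beta-\theta)D_yW_y^{\beta-\theta-2}$. The coordinates are bounded in $\Lambda_n$. Hence (4.6) gives $\mathcal AV_y\le0$ and $\mathcal AV_{yz}\le0$ once $\lambda$ is small.

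Let $V$ be one of these functions. Let $\tau$ be the minimum of $T_n$, $\zeta_n$, and the first time that a pile on which $V$ depends is at most $n^{1-a_1}$. Before $\tau$, the derivatives of $V$ up to order four are $O(n^{4a_1})=O(n^{a_0})$. Lemma 3.1 and Dynkin's formula give
$$\mathbb E_\eta[V(\tau)]\le V(0)+Cn^{-4a_0}\le CR^{-\deg V},\tag{4.7}$$
where $\deg V$ is $\beta-\theta$ or $\beta+4\theta$.

Discard the event in (4.3) and the exceptional event of Proposition 3.4-(1) with $a=a_1$. Their total probability is $O(R^{-\beta-1})$.

If now $\zeta_n\le T_n$, then some $y\ne x$ has $X_y(\zeta_n)\ge n/\kappa$. This pile exceeded $n^{1-a_1}$ throughout, so $V_y(\tau)\ge c$. If in addition $\eta(\zeta_n)\notin\mathcal T_n$, then some $z\ne x,y$ has $X_z(\zeta_n)\ge n^{1-a_2}$. That pile also exceeded $n^{1-a_1}$ throughout, so $V_{yz}(\tau)\ge c$. Both bounds follow from (4.7). ∎

Fix a large constant $n_0$, and define $n_{l+1}=n_l^{1/(1-\varepsilon)}$. For $l\ge1$ with $n_l\le\lambda N$, let
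$$\mathsf u_l=\max_{\eta\in\Lambda_{2n_{l-1}}}\mathbb P_\eta[\zeta_{n_l}<H_{\xi^x}].$$

**Lemma 4.2.** *We have $\mathsf u_l\le Cn_l^{-\varepsilon(\beta-\theta)}$. Moreover, for $n\le\lambda N$,*
$$\mathbb P_\eta[\zeta_n<H_{\xi^x}]\le Cn^{-3\varepsilon\beta},\qquad\eta\in\Lambda_{n^{1-8\varepsilon}}.\tag{4.8}$$

*Proof.* From $\eta\in\Lambda_{2n_0}$, the particles can be returned to $x$ one at a time while staying within bounded distance of the segment from $\eta$ to $\xi^x$. By convexity of $\mathcal H$ and (2.2), this path stays in $\Lambda_{n_1}$. Its probability is bounded below uniformly in $N$. Hence $\mathsf u_1\le1-c$.

Let $l\ge2$, and put $\mathsf q_l=Cn_l^{-\varepsilon(\beta-\theta)}$, which is at most $1/4$ when $n_0$ is large. By Lemma 4.1 and (4.2), a process started in $\Lambda_{2n_{l-1}}$ enters $\Lambda_{n_{l-2}}$ before $\zeta_{n_l}$ with probability at least $1-\mathsf q_l$. The strong Markov property gives
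$$1-\mathsf u_l\ge(1-\mathsf q_l)(1-\mathsf u_{l-1}\mathsf u_l).$$
Thus $\mathsf u_l<1$, and the odds $\mathsf o_l=\mathsf u_l/(1-\mathsf u_l)$ satisfy $\mathsf o_l\le2\mathsf q_l(1+\mathsf o_{l-1})$. They are therefore bounded, and $\mathsf u_l\le C\mathsf q_l$.

For (4.8), choose $l$ with $n_l\le n<n_{l+1}$. We may assume $l\ge7$. Then $n^{1-8\varepsilon}\le n_{l-7}$, so the probability is at most $\mathsf u_{l-6}\cdots\mathsf u_l$. Each of the seven factors is at most $Cn^{-\varepsilon\beta/2}$. ∎

Combining (4.1), (4.2) and (4.8), we obtain for $n\le\lambda N$
$$\mathbb P_\eta[T_n<\zeta_n<H_{\xi^x}]\le CR^{-\beta-1},\qquad\eta\in\Lambda_n.\tag{4.9}$$

### 4.2. Dominant Part

Let $n$ be admissible, and start from $\eta\in\mathcal T_m^y$. Put
$$h=n^{-a_3/8},\qquad\tau=\zeta_n\wedge\inf\{t:X_x(t)\wedge X_y(t)\le hn\}.$$
Let $\mathcal G_n$ be the event that $\tau\le T_n$ and that, up to time $T_n\wedge\zeta_n$,

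- $\mathcal H<n^{1-\delta}$;
- all sites other than $x,y$ have mass below $n^{1-a_3}$;
- a site whose mass has been at most $hn$ has mass below $n^{1-a_4}$ from then on.

By (4.3), Proposition 3.4-(1) with $a=a_2$ and $a=a_3/8$, and Proposition 3.4-(2) with $a=a_1$, we have $\mathbb P_\eta[\mathcal G_n^c]\le Cn^{-e/2}$.

**Lemma 4.3.** *Let $\mathfrak s(W)=\int_0^Ws^{\alpha_{xy}}(1-ns/N)^{\alpha_{xy}}\,ds$. Then*
$$\mathbb P_\eta[\mathcal G_n,\ X_y(\tau)>hn]=\frac{\mathfrak s(1/R)}{\mathfrak s(1)}+O(n^{-e/2}).$$

*Proof.* Let $\tau'$ be the minimum of $\tau$, $T_n$, and the first time that a third site reaches mass $n^{1-a_3}$. Up to $\tau'$, (3.4) gives
$$X_y/n=W_y+O(n^{-a_3}),\qquad X_x/n=N/n-W_y+O(n^{-a_3}).$$
The function $\mathfrak s$ solves
$$\mathfrak s''=\alpha_{xy}\Big(\frac1W-\frac1{N/n-W}\Big)\mathfrak s'.$$
By (4.5), $\mathcal A\mathfrak s=O(n^{-a_3}h^{-2})$ before $\tau'$. The derivatives of $\mathfrak s$ up to order four are $O(h^{-3})$ there. Lemma 3.1 and Dynkin's formula yield
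$$\mathbb E_\eta[\mathfrak s(W_y(\tau'))]=\mathfrak s(1/R)+O(n^{e-3a_3/4})=\mathfrak s(1/R)+O(n^{-e}).$$
On $\mathcal G_n$ we have $\tau'=\tau$. On that event, $W_y(\tau)=O(h)$ if $X_y(\tau)\le hn$, and $W_y(\tau)=1+O(h)$ otherwise. The claim follows, since $h\le n^{-e}$ and $\mathfrak s(1)\ge c$. ∎

**Proposition 4.4.** *Let $n\le\lambda N$ and $E_n=\{\zeta_n<H_{\xi^x}\}$. For $\eta\in\Lambda_{2m}$,*
$$\mathbb P_\eta[E_n]\le CR^{-\beta+\theta},\qquad\mathbb P_\eta[E_n,\ \eta(\zeta_n)\notin\mathcal T_n]\le CR^{-\beta-4\theta}.\tag{4.10}$$
*For $\eta\in\mathcal T_m^y$ and $z\ne x$,*
$$\mathbb P_\eta[E_n,\ \eta(\zeta_n)\in\mathcal T_n^z]=\mathbf 1\{z=y\}\,R^{-\beta_y}\,(1+O(n/N))+O(R^{-\beta-4\theta}).\tag{4.11}$$

*Proof.* Lemma 4.1 and (4.9) give (4.10).

On $\mathcal G_n\cap\{X_y(\tau)\le hn\}$ we have $\zeta_n>T_n$. By (4.9), this event contributes $O(R^{-\beta-1})$ to (4.11). On $\mathcal G_n\cap\{X_y(\tau)>hn\}$, the event $E_n$ occurs, and the exit configuration lies either in $\mathcal T_n^y$ or outside $\mathcal T_n$. Now apply (4.10) and Lemma 4.3, noting that $\mathfrak s(1/R)/\mathfrak s(1)=R^{-\beta_y}(1+O(n/N))$. ∎

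**Proposition 4.5.** *Let $N^{1-2\varepsilon}\le m\le(\lambda N)^{1-\varepsilon}$, $R=N/m$ and $z\ne x$. For $\eta\in\Lambda_{2m}$, we have $\mathbb P_\eta[\eta(H_\Xi)=\xi^z]\le CR^{-\beta+\theta}$. For $\eta\in\mathcal T_m^y$,*
$$\mathbb P_\eta[\eta(H_\Xi)=\xi^z]=\mathbf 1\{z=y\}\,\frac{R^{-\beta_y}}{\beta_y\,\mathcal I_{\alpha_{xy}}}+O(R^{-\beta-1}).$$

*Proof.* The first bound is (4.10) with $n=\lambda N$.

For the second, take $n=N$. On $\mathcal G_N$ we have $\zeta_N>T_N$, and exactly one site $o\in\{x,y\}$ has mass above $hN$ at time $\tau$. No point of $\Xi\setminus\{\xi^o\}$ is visited by time $T_N$. By Lemma 4.3,
$$\mathbb P_\eta[\mathcal G_N,\ o=y]=\frac{R^{-\beta_y}}{\beta_y\,\mathcal I_{\alpha_{xy}}}+O(R^{-\beta-1}).$$
By (4.2), we have $\eta(T_N)\in\Lambda^o_{N^{1-e}}$ outside a further event of probability $O(R^{-\beta-1})$.

Apply the Markov property at $T_N$, and then (4.8) at the site $o$ with $n=\lambda N$. The conditional probability of meeting $\Xi$ first at a point other than $\xi^o$ is $O(R^{-\beta-1})$ if $o=x$, and $O(R^{-1})$ if $o=y$. The second case has probability $O(R^{-\beta})$, so both errors are $O(R^{-\beta-1})$. ∎

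## 5. Proofs of the Main Results

### 5.1. Transition Probabilities

Set $\omega=\varepsilon\theta/2$. For $n\le\lambda N$, define
$$\pi_n=\mathbb P_{\xi^x}[\zeta_n<H^+],\qquad\pi_n^y=\mathbb P_{\xi^x}[\zeta_n<H^+,\ \eta(\zeta_n)\in\mathcal T_n^y],\qquad\pi_n^\circ=\pi_n-\sum_{y\ne x}\pi_n^y.$$
Let $J_N(x,y)=\mathbb P_{\xi^x}[\eta(H^+)=\xi^y]$. Let $l_N$ be the largest $l$ with $n_l\le(\lambda N)^{1-\varepsilon}$. For large $N$, we have $n_{l_N}\ge N^{1-2\varepsilon}$.

**Proposition 5.1.** *We have $\pi_{n_l}\le Cn_l^{-\beta}$. If $\beta_y\le\beta+\omega$, then $\mathfrak K(x,y)$ exists in $(0,\infty)$ and*
$$N^{\beta_y}J_N(x,y)\to\frac{\mathfrak K(x,y)}{\beta_y\,\mathcal I_{\alpha_{xy}}}.$$
*Otherwise, $J_N(x,y)=O(N^{-\beta-\omega})$.*

*Proof. Step 1: the recursion.* Let $P_l=\max_{j\le l}n_j^\beta\pi_{n_j}$. Take $m=n_l$ with $l\ge1$, and take $n\le\lambda N$ satisfying (4.1). The strong Markov property at $\zeta_m$ and Proposition 4.4 give
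$$\pi_n^\circ\le C\pi_mR^{-\beta-4\theta},\tag{5.1}$$
$$\pi_n^y=\pi_m^yR^{-\beta_y}(1+O(n/N))+O\big(\pi_mR^{-\beta-4\theta}+\pi_m^\circ R^{-\beta+\theta}\big).$$
The bound (5.1) at the preceding step reads $\pi_m^\circ\le CP_l\,m^{-\beta-4\varepsilon\theta}$. Since $n^\varepsilon\le R\le n^{2\varepsilon}$ and $m\ge n^{3/4}$, we get
$$\pi_n^y=\pi_m^yR^{-\beta_y}(1+O(n/N))+O(P_l\,n^{-\beta-2\omega}).\tag{5.2}$$
Summing over $y$ and adding (5.1) gives
$$P_{l+1}\le P_l\,(1+Cn_{l+1}^{-2\omega}+Cn_{l+1}/N).$$
The errors are summable uniformly in $N$, so $P_l\le C$.

Let $\hat\beta_y=\beta_y\wedge(\beta+\omega)$. Multiplying (5.2) by $n^{\hat\beta_y}$ shows in the same way that $n_l^{\hat\beta_y}\pi_{n_l}^y\le C$. If $\beta_y\le\beta+\omega$, it further shows that
$$\big|n_l^{\beta_y}\pi_{n_l}^y-n_j^{\beta_y}\pi_{n_j}^y\big|\le C\big(n_j^{-\omega}+n_l/N\big),\qquad1\le j\le l.\tag{5.3}$$

*Step 2: the open system.* Fix $n$ and let $N\to\infty$. On the finitely many configurations with $N-X_x\le n+1$, we have $g_i(\eta(x))\to p_i$ and $0\le\Psi(\eta(x))\to0$.

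The entropy constraints defining $\Lambda_n$ and $\mathcal T_n^y$ are strict. Hence these sets, viewed on $S\setminus\{x\}$, do not depend on $N$ when $N$ is large. It follows that $\pi_n^y$ and $\pi_n^\circ$ converge to their open-system analogues $\bar\pi_n^y$ and $\bar\pi_n^\circ$.

Assume $\beta_y\le\beta+\omega$. By (5.3), $n^{\beta_y}\bar\pi_n^y$ converges along the sequence $(n_l)$. Every large $n$ satisfies (4.1) with $m=n_l$ for some $l$, so (5.2) extends the convergence to all $n$. By (5.1),
$$|\mathfrak p_n(x,y)-\bar\pi_n^y|\le\bar\pi_n^\circ\le Cn^{-\beta-2\omega}.$$
Thus $\mathfrak K(x,y)$ exists and equals this limit.

*Step 3: positivity.* Keep only the paths that exit $\Lambda_{n_l}$ through $\mathcal T_{n_l}^y$. Since $\beta_y-\beta\le\theta$, (4.11) gives
$$n_{l+1}^{\beta_y}\bar\pi_{n_{l+1}}^y\ge n_l^{\beta_y}\bar\pi_{n_l}^y\,\big(1-Cn_{l+1}^{-3\varepsilon\theta}\big).$$
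Also, $\bar\pi_{n_l}^y>0$ for every $l$. Indeed, particles can be sent one at a time from $x$ to $y$, with the species chosen so that $|\eta(y)-X_y\rho|\le C$, and then the entropy stays bounded. Therefore $\mathfrak K(x,y)>0$.

*Step 4: the last scale.* Let $m=n_{l_N}$ and $R=N/m$. Proposition 4.5 and the error estimates of Step 1 give
$$J_N(x,y)=\frac{\pi_m^yR^{-\beta_y}}{\beta_y\,\mathcal I_{\alpha_{xy}}}+O(N^{-\beta-2\omega}).$$
If $\beta_y\le\beta+\omega$, take $l=l_N$ in (5.3), and let $N\to\infty$ and then $j\to\infty$. This gives $m^{\beta_y}\pi_m^y\to\mathfrak K(x,y)$. Otherwise, use $\pi_m^y\le Cm^{-\beta-\omega}$ and $R^{-\beta_y}\le R^{-\beta-\omega}$. ∎

### 5.2. Duration of a Cycle

**Proposition 5.2.** *We have $\max_\eta\mathbb E_\eta[H_\Xi]\le CN^2\log N$, and*
$$\mathbb E_{\xi^x}\big[(H^+-\zeta_{n_j})_+\big]\le Cn_j^{-e},\qquad j\le l_N.\tag{5.4}$$
*Under $\mathbb P_{\xi^x}$, the variables $H^+$ are uniformly integrable, and $\mathbb E_{\xi^x}[H^+]\to\mathfrak m_x<\infty$.*

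*Proof.* Let $\mathsf t_l=\max_{\eta\in\Lambda_{n_l}}\mathbb E_\eta[\zeta_{n_l}\wedge H_{\xi^x}]$. For fixed $l$, the time in this expectation has exponential tails uniformly in $N$, since $\xi^x$ can be reached in unit time with probability bounded below.

By (4.2) and the Markov property, for $l\ge2$,
$$\mathsf t_l\le T_{n_l}+Cn_l^{-e/2}\,\mathsf t_l+\mathsf t_{l-1}+\mathsf u_{l-1}\mathsf t_l.$$
For large $l$ this gives $\mathsf t_l\le2(T_{n_l}+\mathsf t_{l-1})$. Since $T_{n_l}/T_{n_{l-1}}\to\infty$, we conclude that $\mathsf t_l\le CT_{n_l}$.

Now start anywhere in $\Omega_N$. Since $\mathcal H\le CN$, Proposition 2.1 shows that $\mathcal H\le CN^{1-2\delta}$ throughout $[N^{3/2},N^3]$, with probability $1-o(1)$. Apply Proposition 3.4-(2) from time $N^{3/2}$. With probability at least $3/4$, the process enters some $\Lambda^z_{N^{1-e}}$ by time $CN^2\log N$.

Let $l$ be minimal with $n_{l-1}\ge N^{1-e}$. Then $n_l\le N^{(1-e)/(1-\varepsilon)^2}$, so $T_{n_l}=o(N^2)$. By the bounds on $\mathsf t_l$ and $\mathsf u_l$ at the site $z$, the process reaches $\xi^z$ within a further time $N^2$, with probability $1-o(1)$. Repeating these attempts proves the first assertion.

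Decomposing a cycle at the times $\zeta_{n_l}$ gives
$$\mathbb E_{\xi^x}\big[(H^+-\zeta_{n_j})_+\big]\le\sum_{l=j}^{l_N-1}\pi_{n_l}\mathsf t_{l+1}+C\pi_{n_{l_N}}N^2\log N\le C\sum_{l\ge j}n_l^{-\beta+2+2e}.$$
This proves (5.4), because $\beta>2+3e$.

For fixed $j$, the variable $H^+\wedge\zeta_{n_j}$ has uniformly exponential tails and converges in law to its open-system analogue. The open system has bounded rates, so $\zeta_{n_j}\to\infty$ there. The remaining assertions follow from (5.4) and monotone convergence. ∎

### 5.3. Conclusion

*Proof of Theorem 1.3.* Combine Propositions 5.1 and 5.2. It remains to check the uniformity of $\omega=e\theta/(12\bar\beta)$. The exponent $e$ depends only on $\kappa$ and $\gamma$. The choice of $\theta$ in Lemma 4.1 depends only on bounds for $\beta$ and for the positive definite form $Q$. Hence $\gamma$, $\bar\beta$ and $\theta$ can be kept fixed in a neighborhood of $(p,b)$. ∎

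*Proof of Theorem 1.2.* The hitting time bound is part of Proposition 5.2. For fixed $j$ and large $N$, we have $\Lambda^x_{n_j}\subset\mathcal E_N^x$. By (5.4), the mean time that a cycle spends in $\Delta_N$ is therefore $o(1)$.

The mean number of cycles started by time $t$ is at most $1+Ct$, because the jump rates are bounded. Thus, uniformly in $\eta$ and $t$,
$$\mathbb E_\eta\Big[\int_0^t\mathbf 1\{\eta(s)\in\Delta_N\}\,ds\Big]\le CN^2\log N+o(1)(1+t).\tag{5.5}$$
Divide by $t$ and let $t\to\infty$. ∎

*Proof of Theorem 1.4.* Part (4) follows from (5.5). On $\mathcal E_N^x$ we have $\mathcal H\le C\sqrt N$, so $\mathcal E_N^x\subset\Lambda^x_{N^{2/3}}$. Part (1) is then (4.8) with $n=N^{3/4}$.

For (2), part (1) and the bound on $H_\Xi$ allow us to start at $\xi^x$. Stop each cycle when it enters another valley, and let $J_N'(x,y)$ be the probability that it is stopped in $\mathcal E_N^y$. Applying part (1) in the valley entered gives
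$$J_N(x,y)=J_N'(x,y)+o(1)\sum_{z\ne x}J_N'(x,z).$$
By Proposition 5.1,
$$N^\beta J_N'(x,y)\to\mathfrak m_x\,\mathfrak r(x,y)\,\mathbf 1\{\alpha_{xy}=\alpha_x\}.$$

Realize the process up to its entrance into another valley from an i.i.d. sequence of stopped cycles. The index of the first cycle that enters another valley is geometric, and it is independent of the valley entered.

By Proposition 5.2, the lengths of the stopped cycles are uniformly integrable, and their mean tends to $\mathfrak m_x$. The weak law of large numbers shows that the total length of the first $\lfloor sN^\beta\rfloor$ cycles, divided by $N^\beta$, converges in probability to $s\,\mathfrak m_x$. By monotonicity, the convergence is locally uniform in $s$. This proves (2).

For (3), apply (2) and the strong Markov property at the successive entrances into new valleys. The valleys visited and the waiting times divided by $N^{1+\alpha_\star}$ converge jointly to the jump chain and the holding times of $\mathbb X$. The limiting holding time is infinite at a site $z$ with $\alpha_z>\alpha_\star$. By (4), deleting the time spent in $\Delta_N$ does not change these limits. Since $\mathbb X$ has positive holding times and does not explode, Skorokhod convergence follows. ∎

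*Proof of Corollary 1.5.* As $p\to\rho$, the numbers $\alpha_0$ and $\alpha_{xy}$ tend to $b$, while $\omega$ stays bounded below. This proves the first assertion.

The chain of successive visits to $\Xi$ then has transition probabilities $J_N(x,y)$ asymptotic to positive multiples of $N^{-1-\alpha_{xy}}$. By the Markov chain tree theorem, its invariant weight at $x$ is proportional to the sum, over spanning trees directed toward $x$, of the products of these probabilities.

Since $\alpha_{xy}=\alpha_{yx}$, the leading power of $N$ in this sum does not depend on $x$. The normalized weights therefore have positive limits. A cycle from $\xi^x$ spends mean time $\mathfrak m_x+o(1)$ in $\mathcal E_N^x$ and mean time $o(1)$ elsewhere. The ergodic theorem gives the second assertion. ∎
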